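\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\UU}{\mathbb U}
\newcommand{\TT}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\sE}{\mathsf E}
\newcommand{\sH}{\mathsf H}
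\newcommand{\git}{/\!/}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\bl}{bl}

\begin{document}

\title[All pairings on partial desingularisations]{A residue formula for all intersection pairings on the partial desingularisations of moduli spaces of bundles over a Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tM(n,d)$ be Kirwan's partial desingularisation of the moduli space of semistable bundles of rank $n$ and degree $d$ on a compact Riemann surface of genus $g\ge2$. Jeffrey, Kiem, Kirwan and Woolf expressed the pairings of Atiyah--Bott classes on this space in terms of wall crossing integrals, which they evaluated for $n=2$. For every $n$ and $d$ we give generators for the whole cohomology ring of $\tM(n,d)$ and a closed formula for all their pairings, as a finite sum of iterated residues indexed by labelled Bratteli diagrams. This determines the ring. We prove the same results for fixed determinant.
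\end{abstract}

\maketitle

\section{Introduction}

Fix a compact Riemann surface $\Sigma$ of genus $g\ge2$. Let $\M(n,d)$ be the moduli space of semistable bundles of rank $n$ and degree $d$ on $\Sigma$, and let $\M_\Lambda(n,d)$ be the subvariety on which the determinant is $\Lambda$. Our subject is the cohomology of the projective orbifolds $\tM(n,d)$ and $\tM_\Lambda(n,d)$ which Kirwan \cite{K2,K3} obtained from these spaces by a canonical sequence of blow-ups. If $n$ and $d$ are coprime there is nothing to blow up. The cohomology ring is then generated by the classes of Atiyah and Bott \cite{AB}, and it is determined through Poincar\'e duality by Witten's formulas \cite{W} for their pairings, which were proved by Jeffrey and Kirwan \cite{JK}. We prove the analogues of both statements for all $n$ and $d$.

The closest earlier work is that of Jeffrey, Kiem, Kirwan and Woolf \cite{JKKW2}. Building on \cite{JKKW1,Kiem}, they gave a residue formula for the pairings in the intersection cohomology of $\M(n,d)$. They also showed \cite[\S6]{JKKW2} that the pairing of two Atiyah--Bott classes on $\tM(n,d)$ is the same residue corrected by wall crossing terms. That theorem leaves two problems. First, the wall crossing terms are integrals over quotients of projective bundles on the centres of the successive blow-ups. An inductive procedure for them is described in \cite[\S7]{JKKW2}, and it is carried out there for $n=2$. Secondly, the Atiyah--Bott classes do not in general generate $H^*(\tM(n,d))$.

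More recently Bu \cite{Bu} computed Joyce's invariants for all $n$ and $d$, and Felisetti and Trapeznikova \cite{FT} obtained the intersection cohomology pairings in degree zero from parabolic bundles. Bu and Kiem \cite{BK} compared four ways of integrating an Atiyah--Bott class. For the integral over $\tM(n,d)$ they use the wall crossing formula of \cite{JKKW2}, and they find that it differs from the other three already in rank two. We know of no earlier closed formula for this integral in general rank.

We solve both problems. Theorem \ref{t:gen} gives a surjection $\kappa$ onto $H^*(\tM(n,d))$ from a ring $\cR(n,d)$. The elements of this ring are compatible families $\phi=(\phi_\Gamma)$ of polynomials in Atiyah--Bott classes and some extra variables, indexed by a finite set of graphs $\Gamma$ which we call towers. Our main result, Theorem \ref{t:main}, is the formula
\begin{equation}\label{e:intro}
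\int_{\tM(n,d)}\kappa(\phi)=\sum_{\Gamma}\frac{(-1)^{k(\Gamma)}}{|\Aut\Gamma|}\sum_{\ell}
I_\Gamma\bigl(\Res_\ell(\phi_\Gamma\,\Omega_\Gamma)\bigr).
\end{equation}
Here $k(\Gamma)$ is the height of $\Gamma$ and $\Omega_\Gamma$ is an explicit product over pairs of paths in $\Gamma$. The operator $\Res_\ell$ is an iterated residue specified by a labelling $\ell$ of the edges, and $I_\Gamma$ is a product of the iterated residues of \cite{JK}. The tower of height zero gives the main term of \cite{JKKW2}. Both sums are finite and no recursion is involved, although the number of towers grows quickly with $\gcd(n,d)$. Theorem \ref{t:det} gives the same results for $\tM_\Lambda(n,d)$. As in \cite{JK}, the relations in the cohomology ring are determined by the pairings; we do not give a minimal set of them.

The difficulty with an inductive calculation is that each centre, and its normal bundle, has been modified by all the previous blow-ups. We avoid describing these modifications. At every stage of the construction we write down a sum over chains of stabilisers, expressed through the tangent bundle at that stage, and we show that a blow-up does not change it. At the last stage this sum is the left side of (\ref{e:intro}), and at the first stage it is the right side.

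Several ingredients are borrowed. Wall crossing by residues goes back to Kalkman \cite{Ka}, and the use of an auxiliary fibration weighted by its Euler class to Martin \cite{Ma}; see \cite[\S2]{BK}. Our labellings are close relatives of the partitions in \cite[\S3]{JKKW2}. The description of framed quiver moduli by Grassmann bundles is due to Reineke \cite{Rn}, and related iterated residues occur in \cite{FST}. The ring $\cR(n,d)$ is modelled on the rings of piecewise polynomials and decorated strata of toric and logarithmic geometry, as in \cite{PRSS}.

In \S2 we study a single blow-up. In \S3 we recall Kirwan's construction and introduce towers, and in \S4 we define the framed moduli spaces on which we integrate and recall the formula of \cite{JK}. The generators are constructed in \S5. The main theorem is stated in \S6 and proved in \S7. In \S8 we evaluate the residues in rank two and test the formula against classical geometry in ranks two and three.

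\section{Blow-ups of singular quotients}

All cohomology has rational coefficients. Varieties may be disconnected, an orbifold is a smooth separated Deligne--Mumford stack, and $\eu$ denotes the equivariant Euler class.

Let a reductive group $L$ act on a nonsingular variety $Y$ with projective good quotient $Y\git L$. Let $Z\subset Y$ be a nonsingular closed invariant subvariety, with ideal sheaf $\mathcal J$ and normal bundle $\cN$. We use the familiar description of a blow-up as a quotient of the deformation to the normal cone
\[
D=D(Y,Z)=\Spec_Y\bigoplus_{m\in\ZZ}\mathcal J^m\epsilon^{-m}\qquad(\mathcal J^m=\mathcal O_Y\text{ for }m\le0).
\]
The variety $D$ is nonsingular, the divisor $\{\epsilon=0\}$ is $\cN$, and its complement is $Y\times\CC^*$. We regard $Z$ as the zero section of $\cN$. Let $\CC^*$ act on $D$ over $Y$, with weight $1$ on the fibres of $\cN$ and weight $-1$ on the $\epsilon$-line. Write $z$ for the standard character of $\CC^*$, and put $h=c_1(z)$.

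Since $D$ is affine over $Y$, it has a good quotient $Q=D\git L$, and $Q\git\CC^*=Y\git L$. Let $Q_+$ (respectively $Q_-$) be the set of $q\in Q$ such that $\tau q$ has no limit as $\tau\to\infty$ (respectively $\tau\to0$). For any space over $Q$ a subscript $\pm$ denotes the inverse image of $Q_\pm$. Then $D_-=\{\epsilon\ne0\}$ and $D_-/\CC^*=Y$. The quotient
\[
\hat Y=D_+/\CC^*
\]
is the open subset of the blow-up of $Y$ along $Z$ where some invariant local section of some $\mathcal J^m$, $m>0$, does not vanish. It has the projective good quotient $Q_+/\CC^*$, and $h$ descends to minus the class of the exceptional divisor. This is the saturated blow-up of \cite[\S3]{ER}. It coincides with the semistable part of the blow-up used in \cite{K2}; see \cite[Theorem 2.4]{Re} and \cite{ER}. We call it the \emph{Kirwan blow-up} of $Y$ along $Z$.

A class $\gamma\in H^*_{L\times\CC^*}(D)$ induces classes $\gamma_-\in H^*_L(Y)$ and $\gamma_+\in H^*_L(\hat Y)$.

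\begin{lemma}\label{l:pairs}
The map $\gamma\mapsto(\gamma_-,\gamma|_Z)$ is a ring isomorphism
\[
H^*_{L\times\CC^*}(D)\cong\{(\alpha,\beta)\in H_L^*(Y)\times H^*_L(Z)[h]\ :\ \alpha|_Z=\beta|_{h=0}\}.
\]
The map $\gamma\mapsto\gamma_+$ is surjective.
\end{lemma}

\begin{proof}
Let $p:D\to Y$ be the projection and $i:\cN\to D$ the inclusion. By the Gysin sequence every class has the form $p^*\alpha+i_*\beta'$ with $\beta'\in H^*_L(Z)[h]$. Its image is $(\alpha,\alpha|_Z-h\beta')$, which proves the first assertion.

For the second we may assume, by averaging, that $L$ is connected. Over an affine open subset of $Y\git L$ the variety $D$ is affine, and $D_+$ is its semistable set for the character $z$ of $L\times\CC^*$. The instability stratifications over these open sets agree on overlaps, since the optimal destabilising one-parameter subgroups of a point do not depend on the open set. Each stratum is nonsingular and its one-parameter subgroup has nonzero weights on the normal bundle. Hence the stratification is equivariantly perfect, as in \cite[\S5 and \S13]{K1}, and restriction to $D_+$ is surjective.
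\end{proof}

\begin{lemma}\label{l:kalk}
Let $\cP$ be an orbifold with a $\CC^*$-action and a proper equivariant map to $Q$. For $\gamma\in H^*_{\CC^*}(\cP)$ we have
\[
\int_{\cP_+/\CC^*}\gamma-\int_{\cP_-/\CC^*}\gamma=\res_{h=0}\sum_\Phi\int_\Phi\frac{\gamma}{\eu(\cN_\Phi)},
\]
where $\Phi$ runs over the components of the fixed locus and $\cN_\Phi$ is the normal bundle.
\end{lemma}

\begin{proof}
Embed $Q$ equivariantly over $Y\git L$ in $\mathcal V\times\CC$, where $\mathcal V$ is a hermitian vector bundle with positive weights and the last coordinate is $\epsilon$. Put $f(v,\epsilon)=|v|^2-|\epsilon|^2$. If $v_a$ is the component of $v$ of weight $a$, then $\epsilon^av_a$ is invariant and so is bounded on $Q$. Hence $f$ is proper on $Q$, and therefore on $\cP$. Each $\RR_{>0}$-orbit in $\cP_\pm$ meets $f^{-1}(\pm1)$ exactly once, and transversally, so $\cP_\pm/\CC^*=f^{-1}(\pm1)/S^1$. The assertion is now Kalkman's formula \cite{Ka} for the compact orbifold with boundary $f^{-1}[-1,1]$. Equivalently, it is the localisation formula for orbifolds \cite{Me}, applied after collapsing the circle orbits in the boundary.
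\end{proof}

\section{The partial desingularisation and its towers}

Put $\mu=d/n$, and call a positive integer $m$ \emph{admissible} if $m\mu\in\ZZ$. Let $\fM_m$ be the stack of semistable bundles of rank $m$ and slope $\mu$.

Fix a line bundle $\mathcal L$ of large degree. Let $X$ be the nonsingular variety of quotients $\sH\otimes\mathcal L^{-1}\to E$ such that $E\in\fM_n$ and $\sH\to H^0(E\otimes\mathcal L)$ is an isomorphism. With $G=GL(\sH)$ we have $[X/G]=\fM_n$ and $X\git G=\M(n,d)$. The stabiliser of a point is the group of units of the subalgebra $\End E\subset\End\sH$.

For a unital semisimple subalgebra $A\subset\End\sH$, let $C(A)$ and $N(A)$ be its centraliser and normaliser in $G$. A superscript $A$ denotes the points fixed by its group of units $A^\times$. We call $A$ \emph{special} if $X^A\ne\emptyset$. In that case write
\[
\sH=\bigoplus_v\sH_v\otimes W_v,\qquad A=\prod_v\End W_v,\qquad C(A)=\prod_vGL(\sH_v).
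\]
The universal bundle $\UU$ restricts to $\bigoplus_v\UU_v\otimes W_v$ on $\Sigma\times X^A$. The ranks $n_v$ of the $\UU_v$ are admissible, and
\begin{equation}\label{e:XA}
[X^A/C(A)]=\prod_v\fM_{n_v}.
\end{equation}
Let $A_1,\dots,A_J,A_{J+1}=\CC$ represent the conjugacy classes of special algebras, in order of non-increasing dimension. An algebra conjugate to $A_j$ is said to have \emph{index} $j$.

Kirwan's construction \cite{K2,K3}, recalled in \cite[\S3]{JKKW2}, is as follows. Put $X_0=X$. For $1\le j\le J+1$ the stabiliser of every point of $X_{j-1}^{A_j}$ has identity component $A_j^\times$, and
\begin{equation}\label{e:Zj}
Z_j=G\cdot X_{j-1}^{A_j}\cong G\times_{N(A_j)}X_{j-1}^{A_j}
\end{equation}
is nonsingular and closed in $X_{j-1}$. For $j\le J$ let $X_j$ be the Kirwan blow-up of $X_{j-1}$ along $Z_j$. Then $X_j^B$ is empty when $B$ has index at most $j$. Finally $\tM(n,d)=X_J/G$ and $H^*(\tM(n,d))=H^*_{G/\CC^*}(X_J)$. We write $\cE_j\in H^2(\tM(n,d))$ for the pullback of the class of the exceptional divisor in $X_j$, and we put $D_j=D(X_{j-1},Z_j)$.

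\begin{lemma}\label{l:fixed}
\textup{(i)} If a one-parameter subgroup $\lambda$ of $G$ fixes a point of $X_j$ or $D_j$, then so does the torus of all elements which act by scalars on each weight space of $\lambda$ in $\sH$.

\textup{(ii)} Let $A$ have index greater than $j$. Then $D_j^A=D(X_{j-1}^A,Z_j^A)$, and $X_j^A$ is the Kirwan blow-up of the $C(A)$-variety $X_{j-1}^A$ along
\begin{equation}\label{e:ZA}
Z_j^A=\bigsqcup_B C(A)\times_{C(A)\cap N(B)}X_{j-1}^B .
\end{equation}
Here $B$ runs over the $C(A)$-conjugacy classes of algebras of index $j$ containing $A$.
\end{lemma}

\begin{proof}
Let $R\subset G$ be connected and reductive. The normal bundle of $Z_j^R$ in $X_{j-1}^R$ is the $R$-fixed part of the normal bundle of $Z_j$, so $D_j^R=D(X_{j-1}^R,Z_j^R)$. Suppose that $R$ fixes the image in $X_j$ of $y\in(D_j)_+$. Then $R$ acts on the orbit $\CC^*y$ through a character. This character is trivial, because $R$ acts trivially on $(D_j\git G)_+$ while $\CC^*$ acts there with finite stabilisers. Thus $X_j^R=((D_j)_+)^R/\CC^*$.

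By induction, two such groups with the same fixed points in $X$ have the same fixed points in every $D_j$ and $X_j$. This proves (i), since the torus lies in the linear span of $\lambda(\CC^*)$ and stabilisers in $X$ are groups of units of algebras.

For (ii), the map $D_j^A\git C(A)\to D_j\git G$ is finite by Luna's theorem \cite{Lu}, because $C(A)A^\times$ has finite index in $N(A)$. Under a finite equivariant map, a $\CC^*$-orbit has a limit if and only if its image does. So $(D_j^A)_+=((D_j)_+)^A$, which identifies $X_j^A$. Lastly, (\ref{e:Zj}) maps $Z_j$ to the variety $G/N(A_j)$ of algebras of index $j$, and a point over $B$ is fixed by $A^\times$ exactly when $A\subset B$. Comparing tangent spaces shows that every $C(A)$-orbit in $(G/N(A_j))^A$ is open. This gives (\ref{e:ZA}).
\end{proof}

A \emph{chain} is a sequence $c=(B_1\supsetneq\dots\supsetneq B_k)$ of special algebras different from $\CC$, with $k\ge0$. We put
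\[
B_{k+1}=\CC,\qquad N(c)=\bigcap_{i=1}^{k+1}N(B_i),\qquad X_j^c=X_j^{B_1},\qquad D_j^c=D_j^{B_1}.
\]

\begin{definition}
A \emph{tower} $\Gamma$ of height $k=k(\Gamma)\ge0$ is a finite directed graph, with multiple edges allowed. Its vertex set is $V_0\sqcup\dots\sqcup V_{k+1}$, where $V_0=\{o\}$ and $V_{k+1}=\{\infty\}$. Its edge set is $\sE_0\sqcup\dots\sqcup\sE_k$, where the edges in $\sE_i$ go from $V_i$ to $V_{i+1}$. We require that:
\begin{enumerate}
\item every vertex lies on a path from $o$ to $\infty$;
\item the number $n_v$ of paths from $o$ to $v$ is admissible for each $v\ne o$, and $n_\infty=n$;
\item for $1\le i\le k$, the set $\sE_i$ is not a perfect matching of $V_i$ with $V_{i+1}$.
\end{enumerate}
We write $\Aut\Gamma$ for the group of automorphisms of the graph $\Gamma\setminus\{o\}$ which preserve the numbers $n_v$. Automorphisms may permute parallel edges.
\end{definition}

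Given a chain $c$, let $V_i$ be the set of simple factors of $B_i$ for $1\le i\le k+1$. For $u\in V_i$ with $i\le k$, decompose the simple module $W_u$ under $B_{i+1}$ as
\[
W_u=\bigoplus_{v\in V_{i+1}}W_{uv}\otimes W_v.
\]
Draw $\dim W_{uv}$ edges from $u$ to $v$, and $n_u$ edges from $o$ to each $u\in V_1$. This is the Bratteli diagram of the chain \cite{Br}, with an extra vertex to record the ranks. It gives a bijection between conjugacy classes of chains and isomorphism classes of towers. In particular there are finitely many towers.

Apply the Skolem--Noether theorem to $B_k,\dots,B_1$ in turn. It shows that the elements of $N(c)$ which fix every vertex form the connected group generated by $C(B_1)$ and the $GL(W_{uv})$. Hence $\pi_0N(c)$ is the group of permutations of the vertices which preserve the edge multiplicities, and
\begin{equation}\label{e:aut}
|\Aut\Gamma|=|\pi_0N(c)|\prod_{u,v}(\dim W_{uv})!\,.
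\end{equation}
Choose a basis of each $W_{uv}$, indexed by the edges from $u$ to $v$. The diagonal torus $\TT_\Gamma$ of $\prod GL(W_{uv})$ maps to $B_1^\times\cap N(c)$. We denote its standard weights by $x_e$, for $e\in\sE_1\cup\dots\cup\sE_k$.

\section{Intersection theory on framed moduli spaces}

\subsection{Framings}
Fix a point of $\Sigma$. Let $A$ be special and let $Y$ be $X_j^A$ or $D_j^A$. Let $F_v$ be the pullback to $Y$ of the fibre of $\UU_v$ at the chosen point. It is an equivariant quotient of the trivial bundle with fibre $\sH_v$. Let $F$ be the total space of $\bigoplus_vF_v$, and define
\[
\cP(Y)=[F^{ss}/C(A)].
\]
Semistability is taken over $Y\git C(A)$, with respect to the character $\chi=\prod_v\det_{\sH_v}$. By \cite{King}, a point $(y,s)$ is semistable if and only if $\langle\chi,\lambda\rangle\ge0$ for every one-parameter subgroup $\lambda$ such that $\lim_{\tau\to0}\lambda(\tau)(y,s)$ exists.

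\begin{lemma}\label{l:framed}
\textup{(i)} $\cP(Y)$ is an orbifold which is proper over $Y\git C(A)$.

\textup{(ii)} If $A$ has index greater than $j$, then
\[
\cP(D_j^A)_+/\CC^*=\cP(X_j^A),\qquad \cP(D_j^A)_-/\CC^*=\cP(X_{j-1}^A).
\]

\textup{(iii)} If $A$ has index $j$, then $\cP(X_{j-1}^A)$ is a bundle with fibre $\prod_v\PP^{n_v-1}$ over the compact orbifold $S_A=[X_{j-1}^A/\prod_vPGL(\sH_v)]$.
\end{lemma}

\begin{proof}
(i) The scalars contract the fibres of $F$, so $F^{ss}\git C(A)$ is projective over $Y\git C(A)$. Suppose that a nontrivial $\lambda$ fixes $(y,s)$. Let $\lambda'$ act with weight $0$ on the zero weight space of $\lambda$ in $\sH$, and with weight $-1$ on the other weight spaces. Then $\lambda'$ fixes $y$ by Lemma \ref{l:fixed}(i). It fixes $s$, because $s$ lies in the image of the zero weight space. As $\langle\chi,\lambda'\rangle<0$, the point is unstable. Stabilisers of closed orbits in $F^{ss}$ are reductive, so they are finite. Hence all orbits in $F^{ss}$ are closed with finite stabilisers.

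(ii) Let $y\in(D_j^A)_\pm$, and suppose that the image of $\lambda(\tau)y$ modulo $\CC^*$ has a limit. Then $\tau^a\lambda(\tau)y$ has a limit in $(D_j^A)_\pm$ for some integer $a$. Projecting to $(D_j^A\git C(A))_\pm$, where $\CC^*$ has no fixed point, shows that $a=0$. So the numerical criterion is the same before and after dividing by $\CC^*$.

(iii) All orbits in $X_{j-1}^A$ are closed, and the identity component of each stabiliser is the centre of $C(A)$. So $(y,s)$ is semistable exactly when every $s_v$ is nonzero.
\end{proof}

For $\eta\in H^*_{C(A)}(X_j^A)$ we can therefore define
\begin{equation}\label{e:I}
I(X_j^A;\eta)=\int_{\cP(X_j^A)}\eta\,\varpi_A,\qquad \varpi_A=\prod_v\frac{c_{n_v-1}(F_v)}{n_v}.
\end{equation}
In case (iii) the relative tangent bundle is $\bigoplus_vF_v/\CC s_v$, so $\varpi_A$ has integral $1$ on the fibres. Thus
\begin{equation}\label{e:SA}
I(X_{j-1}^A;\eta)=\int_{S_A}\eta\qquad\text{for }\eta\in H^*(S_A),\text{ if $A$ has index $j$.}
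\end{equation}

\subsection{The formula of Jeffrey and Kirwan}
By (\ref{e:XA}) we have $\cP(X^A)=\prod_v\cP_{n_v}$. Here $\cP_m$ parametrises bundles $E\in\fM_m$ with a line in the chosen fibre which lies in no proper subbundle of slope $\mu$. Correspondingly $I(X^A;\cdot)=\bigotimes_vI_{n_v}$, where $I_m(\eta)=\frac1m\int_{\cP_m}\eta\,c_{m-1}(F)$.

The ring $H^*(\fM_m)$ is generated by the K\"unneth components of $\ch(\UU)$ \cite{AB}. Let $\zeta_1,\dots,\zeta_{2g}$ be a symplectic basis of $H^1(\Sigma)$ and let $\omega$ be the class of a point. We write a polynomial $\eta$ in these generators as a symmetric polynomial $\eta(x,\psi,\delta)$ by setting formally
\[
\ch(\UU)=\sum_{i=1}^m\exp\Bigl(x_i+\sum_{\alpha=1}^{2g}\psi_i^\alpha\zeta_\alpha+\delta_i\omega\Bigr).
\]
This is the restriction of $\eta$ to sums of line bundles of degrees $\delta_1,\dots,\delta_m$. The $\psi_i^\alpha$ are the standard generators of the cohomology of $\Pic^\delta=\prod_i\Pic^{\delta_i}(\Sigma)$, and $\theta_i=\sum_{\alpha=1}^g\psi_i^\alpha\psi_i^{\alpha+g}$ is the theta class of the $i$th factor.

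We call $\eta$ \emph{normalised} if it is invariant under simultaneous translation of the $x_i$. The normalised classes are generated by the K\"unneth components of $\ch(\UU)\exp(-c_1(F)/m)$. An example is
\[
\Theta=\sum_i\bigl(\theta_i-(\delta_i-\mu)x_i\bigr),
\]
which restricts to the class $f_2$ of \cite{JK} when the determinant is fixed.

\begin{theorem}[Jeffrey--Kirwan]\label{t:JK}
Put $Y_i=x_i-x_{i+1}$. For normalised $\eta$,
\begin{equation}\label{e:JK}
I_m(\eta e^\Theta)=\frac{(-1)^{\binom m2(g-1)+(m-1)(m\mu-1)}}{m}\,
\res_{Y_1=0}\cdots\res_{Y_{m-1}=0}
\frac{\sum_\delta\int_{\Pic^\delta}\eta\,e^\Theta}{\prod_{i<j}(x_i-x_j)^{2g-2}} .
\end{equation}
The sum is over $\delta\in\ZZ^m$ with $\sum_i\delta_i=m\mu$ and $\delta_1+\dots+\delta_i>i\mu$ for $1\le i<m$. It is a finite combination of derivatives of geometric series in the $e^{-Y_i}$, and it is summed before the residues are taken.
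\end{theorem}

If $\eta$ has degree $\dim_\RR\M(m,m\mu)$, then $I_m(\eta)=I_m(\eta e^\Theta)$. In other degrees $I_m(\eta)=0$. So (\ref{e:JK}) computes $I_m$ on all normalised classes.

\begin{remark}
Theorem \ref{t:JK} is \cite[Theorem 9.11(a)]{JK}, in the form for generic parabolic weights which is stated in \cite[\S4]{JKKW2}, followed by integration over the determinant as in \cite[\S5]{JKKW2}. Here is the translation.

Take small weights for a full flag, such that the line has the largest weight and the other weights are nearly equal. The parabolic moduli space is then the bundle of flags in $F/\CC s$ over $\cP_m$. So $I_m(\eta)$ is $1/m!$ times the integral over it of $\eta$ times the Euler class of the flag directions. Expanding the denominators in the formula of \cite{JK} as geometric series gives a sum over those $\delta$ for which the first $i$ summands have parabolic slope larger than that of the whole, for every $i<m$. Put the distinguished weight in position $m$. Then each of the $(m-1)!$ permutations in that formula gives the set of $\delta$ above.

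Finally, the formula of \cite{JK} uses one fixed product of positive roots. The Euler class of the flag directions is the product of the roots which are positive on the alcove as seen from the relevant vertex. At the vertex belonging to degree $r$, where $0\le r<m$, exactly $r(m-r)$ of them change sign. This accounts for the factor $(-1)^{(m-1)(m\mu-1)}$, which is $1$ in the coprime case.
\end{remark}

\section{Generators for the cohomology of $\tM(n,d)$}

For $0\le j\le J$ and a chain $c=(B_1,\dots,B_k)$ put
\[
\cH_j(c)=H^*_{N(c)/\CC^*}(X_j^c)[h_{B_1},\dots,h_{B_k}].
\]
The new variables have degree $2$, and we abbreviate $h_{B_i}$ to $h_i$. If $c'$ is a subchain of $c$, then $X_j^c\subset X_j^{c'}$ and $N(c)\subset N(c')$. So there is a restriction map $\cH_j(c')\to\cH_j(c)$.

\begin{definition}
Let $\cR_j$ be the graded ring of families $\phi=(\phi_c)$, with $\phi_c\in\cH_j(c)$ for every chain $c$, which are invariant under conjugation by $G$ and satisfy the following condition: for each member $B$ of $c$, the class $\phi_c|_{h_B=0}$ is the restriction of $\phi_{c\setminus B}$. We put $\cR(n,d)=\cR_0$.
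\end{definition}

A class $\xi\in h_1\cdots h_k\,\cH_j(c)$ defines a family $[\xi]\in\cR_j$ as follows. If $c'$ has a subchain conjugate to $c$, this subchain is unique, and $[\xi]_{c'}$ is the restriction of the corresponding conjugate of $\xi$. Otherwise $[\xi]_{c'}=0$. If a family vanishes on all chains of length less than $k$, then its components of length $k$ are divisible by $h_1\cdots h_k$. By induction on $k$ it follows that, as a vector space,
\[
\cR_j\cong\bigoplus_c h_1\cdots h_k\,\cH_j(c),
\]
where $c$ runs over conjugacy classes of chains.

For $j=0$ all this can be written in terms of the tower $\Gamma$ of $c$. Index the formal roots $(x_e,\psi_e,\delta_e)$ of $\UU_u$, for $u\in V_1$, by the edges $e$ from $o$ to $u$. Every edge of $\Gamma$ now has a variable $x_e$. For a path $p$ put $x_p=\sum_{e\in p}x_e$. If $p$ starts at $o$, let $\psi_p$ and $\delta_p$ be the variables of its first edge.

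The \emph{shift} at a vertex $v\ne o$ adds an indeterminate to $x_e$ for each edge entering $v$ and subtracts it for each edge leaving $v$. The shifts correspond to the kernel of $C(B_1)\times\TT_\Gamma\to N(c)/\CC^*$. Restriction to $C(B_1)\times\TT_\Gamma$ therefore identifies $\cH_0(c)$ with the part of
\[
H^*\Bigl(\prod_{u\in V_1}\fM_{n_u}\Bigr)[x_e:e\notin\sE_0][h_1,\dots,h_k]
\]
which is invariant under the shifts and $\Aut\Gamma$. So, by \cite{AB}, $\phi_c$ is represented by a shift-invariant polynomial $\phi_\Gamma(x,\psi,\delta,h)$ in the Atiyah--Bott generators and the extra variables.

The tower of $c\setminus B_i$ is obtained by deleting $V_i$ and making each path $p$ from $V_{i-1}$ to $V_{i+1}$ into an edge. Restriction replaces the variables of this edge by those of $p$. In particular, for a normalised class $\eta$ on $\fM_n$, the polynomial $[\eta]_\Gamma$ is $\eta$ evaluated on the roots $(x_p,\psi_p,\delta_p)$ of the $n$ paths from $o$ to $\infty$.

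\begin{theorem}\label{t:gen}
There is a surjective homomorphism of graded rings
\[
\kappa:\cR(n,d)\longrightarrow H^*(\tM(n,d)),
\]
constructed below. It sends $[\eta]$ to the pullback of $\eta$ for every $\eta\in H^*_{G/\CC^*}(X)$, and it sends $[h_{A_j}]$ to $-\cE_j$.
\end{theorem}

\begin{proof}
We construct surjections $\kappa_j:\cR_{j-1}\to\cR_j$. Only the empty chain has $X_J^c\neq\emptyset$, so $\cR_J=H^*(\tM(n,d))$, and we shall put $\kappa=\kappa_J\circ\dots\circ\kappa_1$.

Let $\phi\in\cR_{j-1}$. We need only consider chains $c$ whose members have index greater than $j$, since otherwise $\cH_j(c)=0$. The group $N(c)$ acts on $X_{j-1}^c$ through a finite extension of the image of $C(B_1)$, so Lemma \ref{l:fixed}(ii) also holds for $N(c)$. The centre is then the disjoint union of the varieties $N(c)\times_{N(B,c)}X_{j-1}^B$, where $B\supset B_1$ has index $j$ and is taken up to conjugation by $N(c)$. By Lemma \ref{l:pairs} there is a unique class
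\[
\hat\phi_c\in H^*_{(N(c)/\CC^*)\times\CC^*}(D_j^c)[h_1,\dots,h_k]
\]
such that
\begin{equation}\label{e:hat}
(\hat\phi_c)_-=\phi_c,\qquad \hat\phi_c|_{X_{j-1}^B}=\phi_{(B,c)}\quad\text{for all such $B$, with }h=h_B .
\end{equation}
Define $(\kappa_j\phi)_c=(\hat\phi_c)_+$. By uniqueness, $\hat\phi_c|_{h_i=0}$ is the restriction of $\hat\phi_{c\setminus B_i}$, and $\phi\mapsto\hat\phi_c$ is a ring homomorphism. Hence $\kappa_j$ is a ring homomorphism to $\cR_j$.

To prove surjectivity it suffices, by induction on the length of chains, to do the following. Given $c$ of length $k$ and $\xi\in\cH_j(c)$, find $\phi$ such that $\kappa_j\phi$ equals $h_1\cdots h_k\xi$ at $c$ and vanishes on chains containing no conjugate of $c$. By Lemma \ref{l:pairs} we have $\xi=\gamma_+$, where $\gamma$ corresponds to a pair $(\alpha,(\alpha+h_B\beta_B)_B)$. Then
\[
\phi=[h_1\cdots h_k\alpha]+\sum_B[h_Bh_1\cdots h_k\beta_B]
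\]
has the required properties.

If $\phi=[\eta]$ comes from the empty chain, then each $\hat\phi_c$ is the pullback of $\eta$. If $\phi=[h_{A_i}]$, then $\hat\phi_c=\phi_c$ for $i>j$ and $\hat\phi_c=h$ for $i=j$. This proves the last two assertions.
\end{proof}

\section{The formula for the pairings}

Let $\Gamma$ be a tower of height $k$. Two paths, or two edges, are \emph{parallel} if they have the same initial vertex and the same final vertex. Paths of length zero are allowed. For paths $p,q$ starting at $o$ put
\[
\theta_{pq}=\sum_{\alpha=1}^g(\psi_p^\alpha-\psi_q^\alpha)(\psi_p^{\alpha+g}-\psi_q^{\alpha+g}).
\]
For $1\le a\le b\le k+1$ define
\begin{align*}
\Delta_{a,b}(w)&=\prod_{(p,q)}(w+x_p-x_q),\\
\Delta_{0,b}(w)&=\prod_{(p,q)}(w+x_p-x_q)^{\delta_p-\delta_q+1-g}\exp\Bigl(\frac{-\theta_{pq}}{w+x_p-x_q}\Bigr).
\end{align*}
The products are over ordered pairs of parallel paths, possibly equal, from $V_a$ to $V_b$ and from $V_0$ to $V_b$ respectively. Put
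\begin{equation}\label{e:Omega}
\begin{split}
\Omega_\Gamma={}&\frac{\prod_{(e,f)}(x_e-x_f)}{h_1\cdots h_k}
\prod_{v\in V_2\cup\dots\cup V_{k+1}}\Bigl(\frac1{n_v}\sum_{p:\,o\to v}\frac1{x_p}\Bigr)\\
&\times\prod_{1\le a\le b\le k}\frac{\Delta_{a-1,b+1}\,\Delta_{a,b}}{\Delta_{a-1,b}\,\Delta_{a,b+1}}(h_a+\dots+h_b),
\end{split}
\end{equation}
where $(e,f)$ runs over ordered pairs of distinct parallel edges not in $\sE_0$.

A \emph{labelling} of $\Gamma$ is a map $\ell:\sE_1\cup\dots\cup\sE_k\to\ZZ_{\ge0}$ such that, for each $v\in V_2\cup\dots\cup V_{k+1}$, the set of labels of the edges entering $v$ has the form $\{0,1,\dots,r\}$. Labels may be repeated. The operator $\Res_\ell$ is defined in three steps.
\begin{enumerate}
\item Expand as a power series in the variables $x_e$ and $\psi_e^\alpha$ with $e\in\sE_0$. The coefficients are rational functions of the other $x_e$ and the $h_i$.
\item Substitute $x_e=t_e-\ell(e)h_i$ for $e\in\sE_i$ and $1\le i\le k$.
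\item Take successive residues at $0$. Begin with the $t_e$ for $e\in\sE_1$, in any order in which the labels do not decrease, and then take $h_1$. Continue in the same way with $\sE_2$ and $h_2$, and so on up to $h_k$.
\end{enumerate}
We shall see that $\Res_\ell(\phi_\Gamma\Omega_\Gamma)$ is a polynomial in normalised classes on the stacks $\fM_{n_u}$ for $u\in V_1$. We may therefore apply to it the functional
\[
I_\Gamma=\bigotimes_{u\in V_1}I_{n_u}
\]
given by (\ref{e:JK}).

\begin{theorem}\label{t:main}
Let $g\ge2$, and let $n\ge1$ and $d$ be arbitrary. For every $\phi\in\cR(n,d)$ of degree $\dim_\RR\M(n,d)$ we have
\begin{equation}\label{e:main}
\int_{\tM(n,d)}\kappa(\phi)=\sum_{\Gamma}\frac{(-1)^{k(\Gamma)}}{|\Aut\Gamma|}\sum_{\ell}
I_\Gamma\bigl(\Res_\ell(\phi_\Gamma\,\Omega_\Gamma)\bigr),
\end{equation}
where $\Gamma$ runs over the isomorphism classes of towers and $\ell$ over the labellings of $\Gamma$.
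\end{theorem}

Theorem \ref{t:gen} and Poincar\'e duality give the following consequence.

\begin{corollary}\label{c:ring}
The ring $H^*(\tM(n,d))$ is the quotient of $\cR(n,d)$ by the radical of the bilinear form obtained by applying the right side of \textup{(\ref{e:main})} to a product $\phi\phi'$.
\end{corollary}

\begin{remark}
The pairings considered in \cite[\S6]{JKKW2} are the case $\phi=[\alpha\beta]$, with $\alpha$ and $\beta$ Atiyah--Bott classes. The tower of height zero has $\Omega_\Gamma=1$ and contributes $I_n(\alpha\beta)$. This is the parabolic integral which forms the main term there, for one choice of chamber. The other towers therefore give the sum of all the wall crossing terms.
\end{remark}

For fixed determinant, let $X_\Lambda\subset X$ be the locus where $\det E\cong\Lambda$, and define $\cR_\Lambda(n,d)$ by using $X_\Lambda$ in place of $X$. The variety $X_\Lambda^c$ is the inverse image, under the map $\det:X^c\to\prod_{u\in V_1}\Pic^{n_u\mu}(\Sigma)$, of
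\[
\Bigl\{(\Lambda_u):\bigotimes_u\Lambda_u^{\dim W_u}\cong\Lambda\Bigr\}.
\]
This set is a disjoint union of $\gcd_u(\dim W_u)^{2g}$ translates $\Xi$ of an abelian subvariety.

\begin{theorem}\label{t:det}
Let $\phi\in\cR_\Lambda(n,d)$. Over each $\Xi$ the class $\phi_c$ is represented by a shift-invariant polynomial $\phi_{\Gamma,\Xi}$ as in \S5. Theorems \ref{t:gen} and \ref{t:main} and Corollary \ref{c:ring} hold for $\tM_\Lambda(n,d)$ and $\cR_\Lambda(n,d)$, provided that $\phi_\Gamma$ in \textup{(\ref{e:main})} is replaced by $\sum_\Xi\phi_{\Gamma,\Xi}\,{\det}^*[\Xi]$.
\end{theorem}

\section{Evaluation of the wall crossing terms}

Let $T_j=TX_j-\End\sH$ be the tangent class of $[X_j/G]$ in equivariant $K$-theory. Thus $T_0=-R\Hom_\Sigma(\UU,\UU)$. A special algebra, with its conjugation action, will also be regarded as an equivariant trivial bundle. On a variety where $A^\times$ acts trivially, $V^A$ denotes the invariant part of an equivariant class $V$.

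If a torus acts trivially on the base and with a nonzero weight $w$ on a virtual bundle $V$, then $\eu(V)=\sum_ic_i(V)w^{\rk V-i}$, where $c_i(V)$ is computed without the torus action. This is an invertible series of cohomology classes with rational functions as coefficients. We apply $\Res_\ell$ to such series by steps (2) and (3) of \S6. By homogeneity only finitely many terms contribute.

\subsection{One blow-up}
Let $B$ have index $j$. The Lie algebra of $N(B)$ has class $(\End\sH)^B+B-B^B$. So by (\ref{e:Zj}) the normal bundle of $Z_j$, restricted to $X_{j-1}^B$, has class $(T_{j-1}+B)-(T_{j-1}+B)^B$. If $A\subsetneq B$, the normal bundle of $Z_j^A$ in $X_{j-1}^A$ restricts to
\begin{equation}\label{e:nu}
\nu=(T_{j-1}+B)^A-(T_{j-1}+B)^B .
\end{equation}

Let $u$ and $v$ index the simple factors of $B$ and $A$ respectively. Put
\[
K=B^\times\cap C(A)=\prod_{u,v}GL(W_{uv}).
\]
Let $\TT\subset K$ be the diagonal torus. Its weights $x_e$ are indexed by a single layer of edges, for which labellings and $\Res_\ell$ are defined as in \S6, with one variable $h$. On $X_{j-1}^B$ we have $F_v=\bigoplus_uF_u\otimes W_{uv}$. For $\beta\in H^*_{C(B)\times\TT}(X_{j-1}^B)[h]$ define
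\begin{equation}\label{e:rho1}
\rho_{B,A}(\beta)=\frac{-1}{\prod(\dim W_{uv})!}\sum_\ell\Res_\ell\Biggl(\frac{\beta\,\prod_{(e,f)}(x_e-x_f)}{h\,\eu(z\nu)}\prod_v\frac{c_{n_v-1}(F_v)}{n_v\eu(F_v)}\Biggr).
\end{equation}
This lies in $H^*_{C(B)}(X_{j-1}^B)$.

\begin{proposition}\label{p:step}
Let $A$ have index greater than $j$, and let $\gamma\in H^*_{C(A)\times\CC^*}(D_j^A)$. Then
\[
I(X_j^A;\gamma_+)=I(X_{j-1}^A;\gamma_-)+\sum_B\frac{I\bigl(X_{j-1}^B;\rho_{B,A}(\gamma|_{X^B_{j-1}})\bigr)}{|\pi_0(C(A)\cap N(B))|},
\]
where $B$ runs over the same set as in \textup{(\ref{e:ZA})}.
\end{proposition}

\begin{proof}
By Lemma \ref{l:framed} we can apply Lemma \ref{l:kalk} to $\cP(D_j^A)$ and the class $\gamma\varpi_A$. The fixed locus lies in the divisor $\{\epsilon=0\}$, whose normal bundle has Euler class $-h$. By (\ref{e:ZA}) this divisor is the disjoint union over $B$ of the orbifolds
\[
\bigl[(\nu\oplus F)^{ss}\big/\bigl(C(A)\cap N(B)\bigr)\bigr],
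\]
where $\nu\oplus F$ is a vector bundle over $X_{j-1}^B$. All orbits in $Z_j^A$ are closed, and the stabiliser in $C(A)$ of a point of $X_{j-1}^B$ has identity component $K$. So semistability here is semistability in each fibre for the action of $K$.

The identity component of $C(A)\cap N(B)$ is $C(B)K$, and its quotient by $K$ is $\prod_uPGL(\sH_u)$. Passing to this identity component gives a covering of degree $|\pi_0(C(A)\cap N(B))|$. The covering space fibres over $S_B$, with fibres $(\nu_y\oplus F_y)^{ss}/K$. By (\ref{e:SA}) we may pull this fibration back to $\cP(X_{j-1}^B)$ and insert $\varpi_B$. It remains to show that integrating the fixed point contributions along the fibres, and then taking $\res_{h=0}$, gives (\ref{e:rho1}).

\emph{The fibres.} At a point of $X^B$, every irreducible constituent of the tangent space under $B^\times$ occurs in $\End\sH$, because this is true of $\Ext^1(E,E)$. At a fixed point of $D_i$ the tangent representation is that of $X_{i-1}$ plus a trivial line. So by induction the same holds at every point of $X_{j-1}^B$. The nontrivial constituents of $\End\sH$ are $\mathfrak{sl}(W_u)$ and $\Hom(W_u,W_{u'})$ for $u\ne u'$.

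Decompose the normal bundle of $Z_j$ accordingly and take $A^\times$-invariants. We obtain $C(B)$-equivariant vector bundles $\cK_{uu'}$ and an inclusion
\[
\nu\subset\bigoplus_v\bigoplus_{u,u'}\cK_{uu'}\otimes\Hom(W_{uv},W_{u'v}).
\]
Its image is defined by linear conditions on the traces of the components with $u=u'$. Thus a point $(\xi,s)$ of $\nu_y\oplus F_y$ is a quiver representation $\xi$ on the spaces $W_{uv}$, together with linear maps $s:F_{u,y}^\vee\to W_{uv}$.

The character $\chi$ restricts to a positive power of the determinant on every $GL(W_{uv})$. Hence $(\xi,s)$ is semistable if and only if the image of $s$ generates the representation. Indeed, if $\lambda(\tau)(\xi,s)$ has a limit, then the sum of the non-negative weight spaces of $\lambda$ is a subrepresentation containing the image of $s$. Conversely, given a proper subrepresentation containing this image, we can destabilise by giving it weight $0$ and a complement weight $-1$. In particular $K$ acts freely on the semistable points.

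\emph{The fixed loci.} The class of $(\xi,s)$ is fixed if and only if $(\tau\xi,s)=\lambda(\tau)(\xi,s)$ for a one-parameter subgroup $\lambda$ of $K$, which is then unique. Let $W_{uv}=\bigoplus_lW_{uv}^l$ be the weight decomposition. Then $s$ takes values in degree $0$ and $\xi$ raises the degree by $1$, so the trace conditions hold automatically. Semistability says that only degrees $l\ge0$ occur and that the maps
\[
F_u^\vee\to W_{uv}^0,\qquad \bigoplus_{u'}\cK_{u'u}^\vee\otimes W_{u'v}^{l-1}\to W^l_{uv}\quad(l\ge1)
\]
are surjective. For given dimensions $\dim W_{uv}^l$ the fixed locus is therefore an iterated Grassmann bundle (compare \cite{Rn}). It is empty unless these dimensions come from a labelling.

On this locus $\CC^*$ acts on the tautological bundle $W_{uv}^l$ with weight $-l$. So the equivariant Chern roots are $x_e=t_e-\ell(e)h$, where the $t_e$ are the ordinary Chern roots. The tangent bundle of the fibres is $z\nu+F-\Lie K$. Consider the expression
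\begin{equation}\label{e:factors}
\frac{\prod_{(e,f)}(x_e-x_f)}{-h\,\eu(z\nu)\prod_v\eu(F_v)} .
\end{equation}
Its factors of nonzero $\CC^*$-weight, expanded for large $h$, give the inverse Euler class of the normal bundle of the fixed locus.

\emph{Integration.} On the bundle of rank $r$ quotients of a vector bundle $\mathcal F^\vee$, the fibre integral of a symmetric polynomial $f(t_1,\dots,t_r)$ is the coefficient of $(t_1\cdots t_r)^{-1}$ in
\[
\frac1{r!}\,\frac{f(t)\prod_{a\ne b}(t_a-t_b)}{\prod_a\sum_ic_i(\mathcal F)\,t_a^{\rk\mathcal F-i}},
\]
expanded for large $t_a$. This is the usual localisation formula, written as a sum of residues; see also \cite{Ma}. It correctly gives zero when $r>\rk\mathcal F$.

Apply it at each stage of the iterated Grassmann bundle. The factors it introduces are exactly the factors of (\ref{e:factors}) of $\CC^*$-weight zero, together with $1/\prod(\dim W_{uv}^l)!$. In the resulting expansion the classes from the base are smallest, the $t_e$ increase in size with their labels, and $h$ is largest. The coefficient of $h^{-1}\prod_et_e^{-1}$ in this expansion is $\Res_\ell$. Finally, each choice of dimensions comes from $\prod(\dim W_{uv})!/\prod(\dim W_{uv}^l)!$ labellings. This gives (\ref{e:rho1}).
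\end{proof}

\subsection{Summing over chains}
Let $c=(B_1,\dots,B_k)$ be a chain with tower $\Gamma$. Let $z_i$ be a formal line bundle with first Chern class $h_i$. For an equivariant $K$-class $V$ on a variety where $B_1^\times$ acts trivially, put $\partial_bV=V^{B_{b+1}}-V^{B_b}$. For such a class $T$ define
\begin{equation}\label{e:Nc}
\cN_c(T)=\sum_{b=1}^kz_1\cdots z_b\,\partial_b(T+B_1)+\sum_{2\le a\le b\le k}z_a\cdots z_b\,\partial_b(B_a-B_{a-1})
\end{equation}
and
\begin{equation}\label{e:rhoc}
\rho_c(\xi,T)=\frac{(-1)^k}{\prod(\dim W_{uv})!}\sum_\ell\Res_\ell\Biggl(\frac{\xi\,\prod_{(e,f)}(x_e-x_f)}{h_1\cdots h_k\,\eu(\cN_c(T))}\prod_{v}\frac{c_{n_v-1}(F_v)}{n_v\eu(F_v)}\Biggr).
\end{equation}
Here $(e,f)$ and $v$ have the same ranges as in (\ref{e:Omega}), and all classes are restricted to $C(B_1)\times\TT_\Gamma$. The result is a $C(B_1)$-equivariant class. We use this definition on $X_j^c$, on $D_j^c$ with its extra $\CC^*$-action, and on their subvarieties. It commutes with pullback and with restriction to subgroups of $C(B_1)$.

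For $\phi\in\cR_j$ put
\[
\cI_j(\phi)=\sum_c\frac{1}{|\pi_0N(c)|}\,I\bigl(X_j^c;\rho_c(\phi_c,T_j)\bigr),
\]
where $c$ runs over the conjugacy classes of chains whose members have index greater than $j$.

\begin{proposition}\label{p:inv}
We have $\cI_j(\kappa_j\phi)=\cI_{j-1}(\phi)$ for all $\phi\in\cR_{j-1}$.
\end{proposition}

\begin{proof}
Put $\hat T=TD_j-\End\sH-1$. On $(D_j)_+$ and $(D_j)_-$ this class descends to $T_j$ and $T_{j-1}$ respectively. If $B$ has index $j$, then $\hat T$ restricts on $X_{j-1}^B\subset Z_j\subset D_j$ to $\bl_BT_{j-1}$, where
\begin{equation}\label{e:bl}
\bl_BT=T+(z-1)\bigl((T+B)-(T+B)^B\bigr)+z^{-1}-1 .
\end{equation}
Fix a chain $c$ occurring in $\cI_j$, and apply Proposition \ref{p:step} with $A=B_1$ and $\gamma=\rho_c(\hat\phi_c,\hat T)$. By (\ref{e:hat}) we have
\[
\gamma_+=\rho_c((\kappa_j\phi)_c,T_j),\qquad\gamma_-=\rho_c(\phi_c,T_{j-1}),\qquad
\gamma|_{X_{j-1}^B}=\rho_c(\phi_{(B,c)},\bl_BT_{j-1}).
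\]
We claim that
\begin{equation}\label{e:compose}
\rho_{B,B_1}\bigl(\rho_c(\phi_{(B,c)},\bl_BT_{j-1})\bigr)=\rho_{(B,c)}(\phi_{(B,c)},T_{j-1}).
\end{equation}
Write $T=T_{j-1}$. Since $\partial_b$ kills $B^\times$-invariant classes, (\ref{e:bl}) gives
\[
\partial_b(\bl_BT+B_1)=z\,\partial_b(T+B)+\partial_b(B_1-B).
\]
Substituting this in (\ref{e:Nc}) and using (\ref{e:nu}), we obtain
\[
z\nu+\cN_c(\bl_BT)=\cN_{(B,c)}(T).
\]
So the integrands in (\ref{e:rho1}) and (\ref{e:rhoc}) multiply to give the integrand for $(B,c)$, and likewise the constants.

A labelling of the longer tower is a labelling of its new first layer together with a labelling of $\Gamma$. Every linear form inverted in (\ref{e:rhoc}) remains nonzero when $h$ and the variables of the new layer are set to zero. Hence taking the residues in these new variables first has the same effect as expanding the integrand of (\ref{e:rhoc}) in powers of them, applying the residues of $\Gamma$ to the coefficients, and then applying (\ref{e:rho1}). This proves (\ref{e:compose}).

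The chains occurring in $\cI_{j-1}$ are the chains $c$ occurring in $\cI_j$ and the chains $(B,c)$ with $B$ of index $j$. It remains to compare coefficients. The group $\pi_0N(c)$ permutes the $C(B_1)$-conjugacy classes of algebras $B\supset B_1$ of index $j$, and its orbits correspond to the conjugacy classes of chains $(B,c)$. By the description of component groups in \S3, the stabiliser of the class of $B$ is $\pi_0N(B,c)/\pi_0(C(B_1)\cap N(B))$. The sum of
\[
\frac1{|\pi_0N(c)|\,|\pi_0(C(B_1)\cap N(B))|}
\]
over an orbit is therefore $1/|\pi_0N(B,c)|$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Only the empty chain occurs in $\cI_J$. The generic stabiliser for the action of $G/\CC^*$ on $X_J$ is trivial. So (\ref{e:SA}) and Proposition \ref{p:inv} give
\[
\int_{\tM(n,d)}\kappa(\phi)=\cI_J(\kappa(\phi))=\cI_0(\phi).
\]
We now write out $\cI_0$. Put $B_0=-T_0=R\Hom_\Sigma(\UU,\UU)$. Then (\ref{e:Nc}) becomes
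\[
-\cN_c(T_0)=\sum_{1\le a\le b\le k}z_a\cdots z_b\bigl(B_{a-1}^{B_{b+1}}-B_{a-1}^{B_b}-B_a^{B_{b+1}}+B_a^{B_b}\bigr).
\]
For $a\ge1$ the commutant $B_a^{B_b}$ has a basis indexed by the pairs $(p,q)$ of parallel paths from $V_a$ to $V_b$, with weights $x_p-x_q$. After twisting by a line bundle of class $w$, its Euler class is $\Delta_{a,b}(w)$.

For $a=0$ we have $B_0^{B_b}=\bigoplus_{v\in V_b}R\Hom_\Sigma(\UU_v,\UU_v)$. The formal roots of $\UU_v$ are the $(x_p,\psi_p,\delta_p)$ for the paths $p$ from $o$ to $v$. By Grothendieck--Riemann--Roch,
\[
\ch\bigl(B_0^{B_b}\bigr)=\sum_{(p,q)}\exp(x_p-x_q)\,(\delta_p-\delta_q+1-g-\theta_{pq}).
\]
A class with Chern character $\exp(w)(r-\theta)$, where $\theta$ has degree $2$, has Euler class $w^r\exp(-\theta/w)$. So the twisted Euler class of $B_0^{B_b}$ is $\Delta_{0,b}(w)$. Also $c_{n_v-1}(F_v)/\eu(F_v)=\sum_{p:o\to v}1/x_p$. Hence the integrand of (\ref{e:rhoc}) is $\phi_\Gamma\Omega_\Gamma$, and its residue is a polynomial in the Atiyah--Bott generators.

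Both $\phi_\Gamma$ and $\Omega_\Gamma$ are invariant under the shift at each $u\in V_1$, and $\Res_\ell$ annihilates derivatives with respect to the $t_e$. So the residue is invariant under simultaneous translation of the roots of each $\UU_u$. Theorem \ref{t:JK} therefore applies to it, and (\ref{e:aut}) turns $\cI_0(\phi)$ into the right side of (\ref{e:main}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:det}]
The variety $X_\Lambda$ is nonsingular and has a projective good quotient. It has the same special algebras as $X$, and its tangent class differs from $T_0$ by a trivial summand, which $\partial_b$ kills. The proofs of Lemmas \ref{l:fixed} and \ref{l:framed}, Theorem \ref{t:gen}, and Propositions \ref{p:step} and \ref{p:inv} apply to it without change.

The cohomology of each fibre of $\det:\prod_u\fM_{n_u}\to\prod_u\Pic^{n_u\mu}(\Sigma)$ is generated by the Atiyah--Bott classes \cite[\S9]{AB}. The cohomology of the base surjects onto that of $\Xi$. By the Leray--Hirsch theorem these classes generate the cohomology of $\det^{-1}(\Xi)$, which gives the polynomials $\phi_{\Gamma,\Xi}$. Finally, $\det$ is smooth, so the part of $\cP(X_\Lambda^c)$ over $\Xi$ is Poincar\'e dual to ${\det}^*[\Xi]$ in $\cP(X^c)$. The evaluation of $\cI_0$ is now the same as before.
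\end{proof}

\begin{remark}
The same argument gives the Chern numbers of the orbifold $[X_J/(G/\CC^*)]$. The total Chern classes of $\bl_{B_k}\cdots\bl_{B_1}T_j$, with $z=z_i$ in $\bl_{B_i}$, form a family in $\cR_j$, because (\ref{e:bl}) is the identity at $z=1$. The map $\kappa_j$ takes the family for $j-1$ to the family for $j$, since both are induced by $\hat T$. So the total Chern class is the image under $\kappa$ of the explicit family with $j=0$.
\end{remark}

\section{The cases of rank two and three}

Take $n=2$, $d=0$ and trivial determinant. Then $A_1$ is the algebra of $2\times2$ matrices and $A_2=\CC^2$. There are four towers, belonging to the chains $\emptyset$, $(A_2)$, $(A_1)$ and $(A_1,A_2)$. Let $\beta=(x_1-x_2)^2=-c_2(\End F)$. Below, $\mathbf 1_P$ is $1$ if $P$ holds and $0$ otherwise, and a binomial coefficient with negative lower entry is zero.

\begin{theorem}\label{t:two}
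Let $a,b,i,j\ge0$ satisfy $2a+b+i+j=3g-3$. Then
\begin{align*}
(-1)^{g+i+j}&\int_{\tM_\Lambda(2,0)}\beta^a\,\Theta^b\,\cE_1^i\,\cE_2^j
=\mathbf 1_{i=j=0}\;2^{g-1}\,b!\,\res_{y=0}\frac{y^{2a-2g+2}}{e^y-1}\\
&-\mathbf 1_{i=0}\;2^{3g-2b-2}\,b!\binom gb\binom{a-\frac12}{2g-2-b}
-\mathbf 1_{b=j=0}\;2^{2g-2}\binom{a+\frac12}{g-1}\\
&-\mathbf 1_{b=0}\;2^{2g-2}\left[\binom{a-\frac12}{g-1}\binom{2a-2g+1}{g-i}-\binom{a+\frac12}{g-1}\binom{2a-2g+3}{g-i}\right].
\end{align*}
If $i=j=0$, the last two terms cancel.
\end{theorem}

\begin{proof}
Apply Theorem \ref{t:det} to $[\beta^a\Theta^b][h_{A_1}]^i[h_{A_2}]^j$. By (\ref{e:JK}) the empty chain gives $(-1)^g$ times the first term.

In each of the other towers two edges enter $\infty$. The labelling which gives both of them the label $0$ contributes nothing, and the other two labellings contribute equally. Let $y$ be the difference of the variables $x_p$ of the two paths from $o$ to $\infty$. The residues in the variables of label $0$ remove the factors $1/x_p$, and by homogeneity we may set the last $h$ equal to $1$.

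For $(A_2)$ the base is $\{L\oplus L^{-1}\}\cong\Pic^0(\Sigma)$. On it $\Theta=2\theta$, and $\theta_{pq}=4\theta$ for $p\ne q$. For the other two chains the base consists of $2^{2g}$ points. The three contributions are
\begin{gather*}
\mathbf 1_{i=0}\;\frac12\res_{y=1}\int_{\Pic^0(\Sigma)}\frac{y^{2a}(2\theta)^b}{(1-y^2)^{g-1}}\exp\Bigl(\frac{-8\theta}{1-y^2}\Bigr),\\
-\mathbf 1_{b=j=0}\;2^{2g-1}\res_{y=1}\frac{y^{2a+2}}{(1-y^2)^g},\\
-\mathbf 1_{b=0}\;2^{2g-1}\res_{h=0}\res_{y=1+h}\frac{h^{i-g-1}\,y^{2a}(1-y^2)}{((1+h)^2-y^2)^g}.
\end{gather*}
They are evaluated using $\int\theta^g=g!$ and
\[
\res_{y=w}\frac{y^{2a}}{(w^2-y^2)^r}=\frac{(-1)^r}2\binom{a-\frac12}{r-1}w^{2a-2r+1}.
\]
For the last assertion we may assume that $b=0$, so that $2a=3g-3$. It then follows from $\binom{g-2}{g}=0$ and $\binom gg=1$.
\end{proof}

\begin{remark}
For $g=2$ the theorem gives
\[
\Theta^3=1,\quad\Theta^2\cE_2=2,\quad\Theta\cE_2^2=4,\quad\cE_2^3=-8,\quad\cE_1\cE_2^2=8,\quad\cE_1^2\cE_2=-4,\quad\cE_1^3=2 .
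\]
These numbers can be checked independently. By \cite{NR} we have $\M_\Lambda(2,0)=\PP^3$, with hyperplane class $\Theta$, and the strictly semistable locus is a Kummer quartic. The variety $\tM_\Lambda(2,0)$ is the blow-up of its $16$ nodes. Let $\mathcal D$ be the sum of the exceptional planes, so that $\mathcal D^3=16$. The generic stabiliser along each exceptional divisor has order two, so $\cE_1=\mathcal D/2$ and $\cE_2=(4\Theta-2\mathcal D)/2$. This gives the same seven numbers. The theorem also gives $\beta\Theta=\beta\cE_1=-2$ and $\beta\cE_2=0$, in agreement with the relation $\cE_2=2\Theta-2\cE_1$.
\end{remark}

\begin{remark}
For $n=3$ and $d=0$ there are twenty towers. Take $g=2$ and consider $\cE_1^8$ on $\tM_\Lambda(3,0)$. For degree reasons only the chain $(A_1)$ contributes, and its base consists of $81$ points. Three labellings have labels $0,1,1$, and each gives the residue $\frac13\cdot\frac18$. Six have labels $0,1,2$, and each gives $-\frac13\cdot\frac{13}{216}$. The others give zero. Hence
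\[
\int_{\tM_\Lambda(3,0)}\cE_1^8=-\frac{81}{6}\cdot\frac13\Bigl(\frac38-\frac{13}{36}\Bigr)=-\frac{81}{1296}.
\]
On the other hand, this number must be $-81$ times the degree of $\PP(\mathfrak{sl}_3\oplus\mathfrak{sl}_3)\git PGL_3$. The invariants of two traceless $3\times3$ matrices have Hilbert series
\[
\frac{1+t^6}{(1-t^2)^3(1-t^3)^4(1-t^4)}
\]
by \cite{Te}, so that degree is indeed $2/(2^3\cdot3^4\cdot4)=1/1296$.
\end{remark}

\end{document}
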